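\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}
%%%%%%%%%%%%%
%   Title   %
%%%%%%%%%%%%%
\title{Proof of the suppression of persistent currents
in 1-D disordered rings by strong Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
%%%%%%%%%%%%%%%%
%   Abstract   %
%%%%%%%%%%%%%%%%
\begin{abstract}
The persistent current of spinless electrons in a disordered one-dimensional ring is studied by rigorous bounds on the exact ground state.
First we show that on a lattice a strong Coulomb interaction suppresses the current in every large sample.
Then we treat the continuum ring, where the interaction has no effect without disorder.
For $N$ electrons with $r_s\gg\ln N$ in a smooth Gaussian potential of strength $w$, the current is shown to be that of one particle in a periodic potential of strength $wN^{3/2}$.
The error is controlled by $(\ln N)/r_s$ alone.
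Hence the current is lost at $N\sim w^{-2/3}$, far below the localization length $w^{-2}$ of non-interacting electrons.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%
%   Introduction   %
%%%%%%%%%%%%%%%%%%%%
In 1983 B\"uttiker, Imry and Landauer \cite{but} pointed out that a small normal ring threaded by a magnetic flux carries a current in equilibrium.
The current has since been measured in metallic and semiconductor rings \cite{exp}.
In a clean one-dimensional ring of circumference $L$ its amplitude is $I_0=ev_{\rm F}/L$.
For non-interacting electrons the effect of disorder is well understood \cite{che}.
The current keeps its clean value while $L$ is much smaller than the localization length $\xi$, and it decays exponentially beyond $\xi$.
Since $\xi$ varies as the inverse square of the disorder strength, weak disorder leaves a wide range $L<\xi$.
Following Ref.~\cite{ky} we call it the diffusive regime.

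The effect of the Coulomb interaction in this regime has been disputed.
Exact diagonalization of small lattice rings gave a suppression \cite{ab}.
Kato and Yoshioka \cite{ky} found in the Hartree-Fock approximation that it is stronger for 40 electrons on 100 sites.
At strong disorder, by contrast, individual samples can show a large enhancement \cite{sch}.
For continuum rings an enhancement was proposed \cite{mg}, and a later Hartree-Fock study found no suppression \cite{cbh}.
Kato and Yoshioka doubted that the lattice is responsible for the difference, and long-wavelength theories support them.
In those theories repulsion strengthens backscattering \cite{gs}, and the one-dimensional Wigner crystal \cite{schulz} is pinned on a length proportional to the $-2/3$ power of the disorder \cite{fl}.
Krive {\em et al.} \cite{krive} studied an elastic chain on a ring with one barrier, and found that it tunnels as a rigid body if the barrier is weak.
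These works assume an effective Hamiltonian and treat it approximately.
The rigorous results that we know concern other situations, such as hard-core bosons equivalent to free fermions, or a fixed energy range above the vacuum of a spin chain \cite{rig}.

%%%%%%%%%%%%%%%%%%
%   Motivation   %
%%%%%%%%%%%%%%%%%%
The obstacle is that the flux changes the energy only by an amount of order $1/L$, while an approximation to the interaction generally makes an error of order $L$.
We therefore work with inequalities for the exact ground state.
We first prove the suppression for the lattice Hamiltonian of Ref.~\cite{ky}.
We then turn to the continuum and obtain the main result.
At strong coupling we determine the current, sample by sample, in its dependence on flux, size and disorder.
The rigidity of the electrons, which is assumed in Ref.~\cite{krive}, is here derived in the presence of the random potential.

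%%%%%%%%%%%%%%%%%%%%
%   Lattice ring   %
%%%%%%%%%%%%%%%%%%%%
On a ring of length $L$ the Coulomb potential along the chord satisfies
\begin{equation}
v_L(r)=\frac{\pi}{L|\sin(\pi r/L)|},\qquad
v_L''(r)\ge\max\{r^{-3},(\pi/L)^3\}\quad(0<r<L).
\label{v}
\end{equation}
The lattice Hamiltonian on $N_s$ sites is
\begin{equation}
{\cal H}=T+\sum_i\varepsilon_in_i+\frac{V}{2\pi}\sum_{i<j}v_{N_s}(i-j)n_in_j,\qquad
T=-t\sum_i(e^{i\theta}a^\dagger_{i+1}a_i+{\rm h.c.}).
\end{equation}
Here $\theta=2\pi\phi/N_s\phi_0$, $\phi_0=h/e$ and $|\varepsilon_i|\le W/2$.
There are $N\ge2$ electrons at filling $\nu=N/N_s\le1/2$.
The current is $I=-\partial E/\partial\phi$, with either one-sided derivative at a level crossing, and $I_0=(2et/N_s\hbar)\sin\pi\nu$.
Below, $C$ denotes constants independent of the size, the couplings and the sample.
We show that for every sample and every flux
\begin{equation}
\frac{|I|}{I_0}\le C\Big(\mu^{1/5}+\frac1N\Big),\qquad \mu=\frac{t+W}{\nu^3V}.
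\label{lat}
\end{equation}

Order the positions as $x_1<\dots<x_N$, put $x_{j+N}=x_j+N_s$, and let $r_{jk}=x_{j+k}-x_j$ for $1\le k<N$.
The interaction energy is $(V/4\pi)\sum_{j,k}v_{N_s}(r_{jk})$, and the mean of $r_{jk}$ over $j$ is $k/\nu$.
Call the pair $(j,k)$ regular if $r_{jk}$ equals $l_k=\lfloor k/\nu\rfloor$ or $l_k+1$.
Following Hubbard \cite{hub}, subtract from $v_{N_s}$ the linear function that agrees with it at these two values.
This changes the energy by a constant.
By Eq.~(\ref{v}) the remainder is at least $(l_k+2)^{-3}\ge(\nu/2k)^3$ for an irregular pair.
All pairs are regular in the configuration $x_j=\lfloor j/\nu\rfloor$.
Use it as a trial state and note that $\|T\|\le2tN$.
It follows that in the ground state $\psi$ the mean number of irregular pairs with $k\le K<N$ is at most $CNK^3\mu$.

Now $|\langle T\rangle|\le2t\sum|\psi(x)||\psi(x')|$, where the sum runs over the hops $x\to x'$ of one electron to the right.
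Call a hop of electron $j$ soft if all pairs $(j,k)$ and $(j-k,k)$ with $k\le K$ are regular both before and after it.
Before a soft hop $r_{jk}=l_k+1$ and $r_{j-k,k}=l_k$.
Thus electrons $j$ and $j+k$ cannot both have a soft hop.
At most $N/K$ soft hops leave a configuration, and likewise at most $N/K$ enter it.
In any other hop the moving electron belongs to an irregular pair in $x$ or in $x'$.
The Schwarz inequality gives
\[
|\langle T\rangle|\le CtN\,[K^{-1}+(K^3\mu)^{1/2}].
\]
Choose $K=\min(\lceil\mu^{-1/5}\rceil,N-1)$ if $\mu\le1$, and use $\|T\|\le2tN$ otherwise.
Finally, as in Bloch's argument \cite{bloch}, take $\psi$ as a trial state at $\theta\pm2\pi/N_s$, where the spectrum is the same.
This gives $|\langle\partial_\theta{\cal H}\rangle|\le\tan(\pi/N_s)|\langle T\rangle|$, and Eq.~(\ref{lat}) follows.

%%%%%%%%%%%%%%%%%%%%%%
%   Continuum ring   %
%%%%%%%%%%%%%%%%%%%%%%
Equation (\ref{lat}) also holds at $W=0$, so it does not separate the effect of the disorder from that of the lattice.
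For this we need the continuum ring.
Take $\hbar=m=1$ and unit mean spacing, so that $L=N$, and let
\begin{equation}
H=\frac12\sum_j\Big(-i\partial_j-\frac{2\pi\phi}{N\phi_0}\Big)^2+U+\Phi,\quad
U=g\sum_{i<j}v_N(x_i-x_j),\quad \Phi=\sum_j\varepsilon(x_j).
\end{equation}
The coupling $g$ is the usual $r_s$.
The random potential is $\varepsilon=w\,b*\zeta$, where $\zeta$ is unit Gaussian white noise on the ring.
The impurity shape $b$ is a fixed smooth real function supported in $[-1/2,1/2]$.
We write $b_n=\int b(s)e^{-2\pi ins}ds$ and assume $b_1\ne0$, which means that there is backscattering at $2k_{\rm F}=2\pi$.
From now on $C$ may depend on $b$, and a bar denotes the disorder average.
We assume $N\ge8$, $g\ge\pi$, $0<w\le1$, and define
\begin{equation}
\lambda=wN^{3/2},\qquad \eta=\frac{\ln N}{g}.
\end{equation}

As in Ref.~\cite{leg91}, we restrict the wave function to the convex region $\Omega=\{x_1<\dots<x_N<x_1+N\}$, on whose boundary it vanishes.
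Put $x_{j+N}=x_j+N$, and let $\sigma$ be the relabeling $x_j\to x_{j+1}$.
After a gauge transformation $H=-\frac12\nabla^2+U+\Phi$, with
\[
\psi(\sigma x)=e^{i\alpha}\psi(x),\qquad \alpha=2\pi\phi/\phi_0+\pi(N-1)\pmod{2\pi}.
\]
We take $|\alpha|\le\pi$ and denote the ground state energy by $E(\alpha)$.
Then $I/I_0=-NE'(\alpha)/\pi$.
The value of $E(0)$ in the clean ring is called $E_0$.

Write $x_j=X+j+u_j$ with $\sum_ju_j=0$.
Then $\sigma$ increases $X$ by one and permutes the $u_j$ cyclically.
A perfectly rigid chain would be described by the Hill equation
\begin{equation}
-\tfrac12\chi''+\lambda B(X)\chi={\cal E}\chi,\qquad \chi(X+1)=e^{i\alpha}\chi(X),
\label{hill}
\end{equation}
where $\lambda B(X)=N\sum_{j=1}^N\varepsilon(X+j)$.
The function $B$ is the convolution of $b$ with a white noise on the circle of unit length.
Its distribution does not depend on $N$, $w$ or $g$.
Let ${\cal E}(\alpha)$ be the lowest eigenvalue and $I_{\rm H}=-I_0{\cal E}'(\alpha)/\pi$.

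%%%%%%%%%%%%%%%
%   Results   %
%%%%%%%%%%%%%%%
We shall prove the two bounds
\begin{align}
\overline{\max_\alpha\big|N[E(\alpha)-E_0]-{\cal E}(\alpha)\big|}&\le C(\lambda\eta^{1/2}+\lambda^2\eta),
\label{A}\\
\overline{\max_\alpha\,(I/I_0)^2}&\le C(\eta^{1/5}+\lambda^{-1/3}).
\label{B}
\end{align}
The first describes the crossover, and the second shows that the current is suppressed in all larger rings with small $\eta$.
Together they give the main result, which is uniform in $\lambda$:
\begin{equation}
\overline{\int_{-\pi}^{\pi}(I-I_{\rm H})^2\,d\alpha}\le C I_0^2\Big(\frac{\ln N}{g}\Big)^{1/8}.
\label{main}
\end{equation}

We begin with three elementary facts.
Taking $|\psi|$ as a trial state shows that $E(\alpha)\ge E(0)$.
Multiplying $\psi$ by $e^{isX}$ shows that
\begin{equation}
E(\alpha+s)\le E(\alpha)+sE'(\alpha)+s^2/2N .
\label{semi}
\end{equation}
The choice $s=-NE'(\alpha)$ then gives
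\begin{equation}
(I/I_0)^2\le\Delta,\qquad
\Delta=\sup_{0<|\alpha|\le\pi}\frac{2N[E(\alpha)-E(0)]}{\alpha^2}\le1 .
\label{delta}
\end{equation}
The same statements hold for ${\cal E}$ in place of $NE$.
Lastly, let $A(x)$ be an observable, and let $-\chi_As^2$ be the second-order shift of a nondegenerate ground state energy under the perturbation $sA$.
The $f$-sum rule and the Schwarz inequality give
\begin{equation}
({\rm Var}\,A)^2\le\tfrac12\chi_A\langle|\nabla A|^2\rangle .
\label{sum}
\end{equation}

The clean Hamiltonian separates into $-\partial_X^2/2N$ and an internal part $H_{\rm int}$, which acts on the simplex of the $u_j$.
Let $\psi_0(u)$ be the ground state of $H_{\rm int}$, with expectation $\langle\cdots\rangle_0$.
It is unique, and hence invariant under cyclic permutations.
By Eq.~(\ref{v}) the Hessian of $U$ on the simplex is at least $\omega^2=g\pi^3/N^2$.
Brascamp and Lieb \cite{bl} showed that the ground state in such a potential is $e^{-\omega|u|^2/2}$ times a log-concave function.
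Their variance inequality then bounds the gap of $H_{\rm int}$ from below by
\begin{equation}
\omega\ge\pi^2/N .
\label{gap}
\end{equation}
Every affine function $Y$ of $u$ has a log-concave distribution, so $\langle|Y|^p\rangle_0\le C_p\langle|Y|\rangle_0^p$ \cite{borell}.
In particular $r_{jk}=x_{j+k}-x_j$, which is positive with mean $k$, satisfies $\langle r_{jk}^p\rangle_0\le C_pk^p$.

Our main tool compares a perturbed ring with the clean one.
For a bounded continuous potential $P$, let $E[P]$ be the bottom of the spectrum of $-\frac12\nabla^2+U+P$.
The domain is either the simplex at fixed $X$, or $\Omega$ with all potentials invariant under $\sigma$.
In the latter case $E[P]$ is the ground state energy at $\alpha=0$, by Bloch decomposition.
Put $\Gamma(x,y)=U(x)+U(y)-2U(\frac{x+y}{2})$.
Then
\begin{equation}
P(x)+\Gamma(x,y)\ge-Q(y)\ \text{ for all }x,y
\quad\Longrightarrow\quad E[P]\ge E_0-\langle Q\rangle_0 .
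\label{cmp}
\end{equation}
To prove this we use the Pr\'ekopa-Leindler inequality \cite{bl}.
It states that if nonnegative functions obey $f(\frac{x+y}2)^2\ge f_1(x)f_2(y)$, then $(\int f)^2\ge\int f_1\int f_2$.
Apply it to the Trotter approximations of $\langle1_O,e^{-\beta H}1_O\rangle$, where $O$ is a ball and the potential is $U$, $U+P$ or $U+Q$.
The domain and the kinetic action are convex, and the hypothesis says that $2U(\frac{x+y}2)\le(U+P)(x)+(U+Q)(y)$.
Take the Trotter limit and then $\beta\to\infty$, which selects the bottom of each spectrum because the kernels are positive.
We obtain $2E_0\le E[P]+E[Q]$.
Since $E[Q]\le E_0+\langle Q\rangle_0$, Eq.~(\ref{cmp}) follows.
It is a ground-state form of Maurey's infimum-convolution inequality \cite{tau}.
Its merit here is that $P$ need not be convex, and that the average is taken in a state independent of the disorder.

Let $\delta_{jk}=r_{jk}(x)-r_{jk}(y)$ and $m_{jk}=\min(1,|\delta_{jk}|)$.
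By Eq.~(\ref{v}), $v_N(r)+v_N(r+\delta)-2v_N(r+\delta/2)$ is at least $\delta^2/4(1+r)^3$ for $|\delta|\le1$, and it increases with $|\delta|$.
Therefore $\Gamma\ge\sum_{j,k}\Gamma_{jk}$, where
\begin{equation}
\Gamma_{jk}=\frac{g\,m_{jk}^2}{8[1+r_{jk}(y)]^3},\qquad
\Gamma_{jk}-\kappa m_{jk}\ge-\frac{2\kappa^2}{g}[1+r_{jk}(y)]^3
\label{gam}
\end{equation}
for any $\kappa$.
We abbreviate $m_{j1}=m_j$ and $r_{j1}=r_j$.

We first use Eq.~(\ref{cmp}) to bound the zero-point fluctuations of the clean ring.
Let $A=\sum_jc_ju_j$, where $c_j=\cos qj$ or $\sin qj$ and $q\ne0$ is a wave number of the ring with $|q|\le\pi$.
Then $A=\sum_{j,k}A_{jk}(u_{j+k}-u_j)$ with
\[
A_{jk}=\frac{c_{j+k}-c_j}{k^3D(q)},\qquad
D(q)=\sum_{k=1}^{N-1}\frac{|1-e^{iqk}|^2}{k^3}\ge\frac{q^2}{C}\ln\frac{2\pi}{|q|}.
\]
Take $P=sA$ with $s$ small.
Since $|\delta_{jk}|\le N$, the quantity $sA_{jk}\delta_{jk}+\Gamma_{jk}$ is then positive whenever $|\delta_{jk}|>1$.
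For $|\delta_{jk}|\le1$ we use Eq.~(\ref{gam}).
Thus Eq.~(\ref{cmp}) gives $\chi_A\le(C/g)\sum k^3A_{jk}^2=C|c|^2/gD(q)$.
By Eq.~(\ref{sum}) each normalized Fourier mode of $u$ has mean square at most $C[gD(q)]^{-1/2}$.
Summing over $q$, we obtain
\begin{equation}
\langle u_j^2\rangle_0\le C\eta^{1/2},\qquad
\langle(r_{jk}-k)^2\rangle_0\le C\Big(\frac{\ln2k}{g}\Big)^{1/2}.
\label{fluct}
\end{equation}
This is the dependence on distance predicted in Ref.~\cite{schulz}.

Next we estimate the random potential.
Fix an integer $R\le N$.
For a configuration $y$ define
\[
S_{jk}(s)=\sum_{i=j+1}^{j+k}\varepsilon(y_i+s),\qquad
M_j(y)=\max_{k\le R}\max_s\big(|S_{jk}(s)|+|S_{jk}'(s)|\big).
\]
At fixed $y$, the variables $S_{jk}$, $S_{jk}'$ and $S_{jk}''$ are Gaussian with variance at most $Cw^2n_j$, where
\[
n_j=R+2\sum_{i=j+1}^{j+R}\sum_{k=1}^{N-1}{\bf 1}[r_{ik}\le1].
\]
On each of the $N$ unit intervals of the ring, $\max|S|\le\int(|S|+|S'|)$, and similarly for $S'$.
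Summing $p$-th moments over the intervals and over $k$ gives $\overline{M_j^p}\le NR(Cpw^2n_j)^{p/2}$.
With $p=2\ln N$ this yields $\overline{M_j^2}\le Cw^2n_j\ln N$.
By Eq.~(\ref{fluct}) and log-concavity, the fourth moment of $r_{ik}-k$ in the clean state is at most $C\ln2k$.
Hence $r_{ik}\le1$ has probability at most $Ck^{-4}\ln 2k$, and $\langle n_j^2\rangle_0^{1/2}\le CR$.
The Schwarz inequality now gives, for all $i$ and $j$,
\begin{equation}
\overline{\langle M_j^2(1+r_i)^3\rangle_0}\le CM^2,\qquad M=w\sqrt{R\ln N}.
\label{M}
\end{equation}

For another configuration $x_i=y_i+d_i$, summation by parts gives
\[
\sum_{i=j+1}^{j+R}\varepsilon(x_i)=S_{jR}(d_{j+R})+\sum_{k=1}^{R-1}\big[S_{jk}(d_{j+k})-S_{jk}(d_{j+k+1})\big].
\]
Since $d_{i+1}-d_i=\delta_{i1}$, and $M_j$ bounds both $S_{jk}$ and its derivative,
\begin{equation}
\Big|\sum_{i=j+1}^{j+R}\varepsilon(x_i)-S_{jR}(d_{j+R})\Big|\le2M_j\sum_{i=j+1}^{j+R-1}m_i .
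\label{abel}
\end{equation}
The cost of a distortion is thus governed by partial sums of the potential, of size $w\sqrt R$, and not by the sum of its absolute values.

We can now prove Eq.~(\ref{A}).
Take $R=N$, and let $x$ and $y$ have the same $X$.
Then $\sum_id_i=0$, so $\min(1,|d_N|)\le\sum_im_i$.
Equation (\ref{abel}) gives $|\Phi(x)-\Phi(y)|\le4M_0\sum_im_i$.
Apply Eqs.~(\ref{cmp}) and (\ref{gam}) on the simplex with $P=2\Phi$.
For every $X$ we find
\[
H_{\rm int}+2\Phi\ge E_0+2\widetilde\Phi(X)-2\delta_0,\qquad \widetilde\Phi(X)=\langle\Phi(X,u)\rangle_0 .
\]
Here $\delta_0=(C/g)\sum_i\langle M_0^2(1+r_i)^3\rangle_0$ does not depend on $X$, and $N\overline{\delta_0}\le C\lambda^2\eta$ by Eq.~(\ref{M}).
Let $\Pi$ be the projection on $\psi_0$.
Averaging the last inequality with $H_{\rm int}\ge E_0+\omega(1-\Pi)$, we obtain
\begin{equation}
H\ge E_0-\delta_0-\frac{\partial_X^2}{2N}+\widetilde\Phi(X)+\frac\omega2(1-\Pi).
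\label{op}
\end{equation}
The right side commutes with $\Pi$.
Let $\widetilde{\cal E}(\alpha)$ be the lowest eigenvalue of Eq.~(\ref{hill}) with $N\widetilde\Phi$ in place of $\lambda B$.
On the range of $\Pi$, the last three terms of Eq.~(\ref{op}) have minimum $\widetilde{\cal E}(\alpha)/N$.
On the complement they are at least $\widetilde{\cal E}(0)/N+\omega/2$, because the norm of $\psi(X,\cdot)$ is periodic in $X$.
This is no smaller, by Eq.~(\ref{gap}) and $\widetilde{\cal E}(\alpha)\le\widetilde{\cal E}(0)+\pi^2/2$.
The trial state $\chi(X)\psi_0(u)$ gives a bound from the other side, and so
\[
-N\delta_0\le N[E(\alpha)-E_0]-\widetilde{\cal E}(\alpha)\le0 .
\]
All $u_j$ have the same distribution, with mean zero.
Hence $N\widetilde\Phi(X)=\lambda\langle B(X+u_1)\rangle_0$.
By Eq.~(\ref{fluct}) this differs from $\lambda B(X)$ by at most $C\lambda\eta^{1/2}\max|B''|$.
Since $\overline{\max|B''|}\le C$, Eq.~(\ref{A}) is proved.

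In a larger ring the electrons no longer move as one rigid body, and Eq.~(\ref{B}) needs a local argument.
We show that the electrons remain ordered over a distance $R$, that the phase of this order is pinned, and that the resulting density blocks the current.
Let $2\le R\le N/4$ and $\lambda_R=wR^{3/2}$.
From here on $\langle\cdots\rangle$ refers to the disordered ground state at $\alpha=0$, which is positive and nondegenerate.
Its density $\rho$ satisfies $\overline{\rho(x)}=1$ by translation invariance of the ensemble.

The loss of order at distance $k\le3R$ is measured by
\[
F_k=\sum_{j=1}^N\min(1,|r_{jk}-k|).
\]
We have $F_k(x)\le F_k(y)+k\sum_im_i$.
Summing Eq.~(\ref{abel}) over $j$ and dividing by $R$, we get for $\gamma>0$
\[
\Phi(x)-\gamma F_k(x)\ge-\frac1R\sum_jM_j-\gamma F_k(y)-\sum_i\Big(\gamma k+\frac2R\sum_{j=i-R+1}^{i-1}M_j\Big)m_i .
\]
Equations (\ref{cmp})--(\ref{M}), now used on $\Omega$, give
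\begin{equation}
\overline{E[\Phi-\gamma F_k]}\ge E_0-CN\Big(\frac MR+\gamma\eta^{1/4}+\frac{M^2+\gamma^2R^2}{g}\Big).
\label{gain}
\end{equation}
On the other hand, the variational principle gives $E[\Phi-\gamma F_k]\le E[\Phi]-\gamma\langle F_k\rangle$ and $\overline{E[\Phi]}\le E_0$.
Put $\beta_R=MR/g\le\lambda_R\eta$, and choose $\gamma=g\beta_R^{1/2}/R^2$.
Then $\overline{\langle F_k\rangle}/N\le C(\eta^{1/4}+\beta_R^{1/2}+\beta_R^{3/2})$.
The last term can be dropped because $F_k\le N$, and thus
\begin{equation}
\overline{\langle F_k\rangle}\le CN\big[\eta^{1/4}+(\lambda_R\eta)^{1/2}\big].
\label{order}
\end{equation}

We next define a local order parameter.
Let $\Lambda(s)=R^{-1}(1-|s|/R)_+$, and for each point $x$ of the ring put
\[
f_x(y)=b_1^{-1}\Lambda(y-x)e^{2\pi iy},\qquad h_x=b*f_x,\qquad Z(x)=\sum_jh_x(x_j).
\]
Then $h_x(y)=e^{2\pi iy}\widetilde\Lambda(y-x)$, where $\widetilde\Lambda$ is the convolution of $\Lambda$ with $b(s)e^{-2\pi is}/b_1$, a function of integral one.
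It vanishes for $|s|>R+\frac12$, and the properties of $\Lambda$ imply
\begin{equation}
\sum_{n\in{\bf Z}}\widetilde\Lambda(s+n)=1,\quad
\int h_x(y)\,dy=0,\quad
\int|\widetilde\Lambda|\le1+\frac CR,\quad
|h_x|+|h_x'|\le\frac CR .
\label{h}
\end{equation}
Suppose that $x\in[x_i,x_i+1]$, and that $r_{i,3R}$ and $r_{i-3R,3R}$ both differ from $3R$ by less than one.
Then only the electrons $i+k$ with $|k|<3R$ contribute to $Z(x)$.
Comparing $x_{i+k}$ with $x_i+k$, we find
\[
|Z(x)-e^{2\pi ix_i}|\le\frac CR\sum_{|k|<3R}\min(1,|x_{i+k}-x_i-k|).
\]
At most $2F_{3R}$ values of $i$ violate the supposition.
The points $x$ that lie in no interval $[x_i,x_i+1]$ have total length $\sum(r_i-1)_+=\sum(1-r_i)_+\le F_1$.
Hence in every configuration
\begin{equation}
\int(1-|Z(x)|)_+\,dx\le F_1+2F_{3R}+\frac CR\sum_{k<3R}F_k .
\label{Z}
\end{equation}

That the phase of $Z$ is pinned follows from a bound on the averaged susceptibility, in the spirit of Wegner and of Aizenman and Wehr \cite{weg}.
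Let $f$ be the real or imaginary part of $f_x$, and let $A$ be the same part of $Z(x)$.
Decompose the white noise as $\zeta=\tau f/\|f\|+\zeta_\perp$, where $\tau$ is a standard Gaussian variable independent of $\zeta_\perp$.
Then $\tau$ enters $H$ only through the term $w\tau A/\|f\|$, so that
\[
\partial_\tau\langle A\rangle=-2w\chi_A/\|f\|,\qquad \|f\|^2\le C/R .
\]
Multiply by $J=(1+\tau^2)^{-1/2}$ and integrate by parts in $\tau$.
Since $|\tau J-J'|\le2$ and $\overline{|\langle A\rangle|}\le\int|h_x|\le C$, we obtain $\overline{J\chi_A}\le C/(w\sqrt R)$.
Also $\overline{\langle|\nabla A|^2\rangle}\le\int|h_x'|^2\le C/R$.
Equation (\ref{sum}) and H\"older's inequality now give
\begin{equation}
\overline{({\rm Var}\,A)^{2/3}}\le
\Big(\overline{J\chi_A}\;\cdot\overline{\langle|\nabla A|^2\rangle}\;\cdot\overline{J^{-1}}\Big)^{1/3}
\le C\lambda_R^{-1/3}.
\label{pin}
\end{equation}
Let $z(x)=\langle Z(x)\rangle$.
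From $|z|^2\ge\langle|Z|\rangle^2-{\rm Var}\,Z$ it follows that
\[
1-|z|\le2\langle(1-|Z|)_+\rangle+\min(1,{\rm Var}\,Z).
\]
By Eqs.~(\ref{order}), (\ref{Z}) and (\ref{pin}), the quantity $\Theta=1-N^{-1}\int|z|\,dx$ therefore satisfies
\begin{equation}
\overline\Theta\le C\big[\eta^{1/4}+(\lambda_R\eta)^{1/2}+\lambda_R^{-1/3}\big].
\label{theta}
\end{equation}

We convert this into a bound on the current with a trial state of Leggett's type \cite{leg70}.
Let $\vartheta(x)=\arg z(x)$ and
\[
G(y)=1-{\rm Re}\int e^{-i\vartheta(x)}h_x(y)\,dx .
\]
The definition of $z$ gives $\int G\rho=N\Theta$.
Equation (\ref{h}) gives $\int G=N$ and $-C/R\le G\le C$.
Thus $\int G^2\rho\le CN(\Theta+C/R)$.
Multiply the ground state at $\alpha=0$ by $\exp[(i\alpha/N)\sum_j\int_0^{x_j}G]$.
The product obeys the boundary condition with twist $\alpha$, and its energy is $E(0)+(\alpha^2/2N^2)\int G^2\rho$.
Hence
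\[
\Delta\le C(\Theta+C/R).
\]
It remains to choose $R$.
Let $\lambda_*=\min(\lambda,\eta^{-3/5})$.
If $\lambda_*\le27$, Eq.~(\ref{B}) already follows from $\Delta\le1$.
Otherwise take $R=\lfloor(\lambda_*/w)^{2/3}/4\rfloor$.
Then $2\le R\le N/4$, the ratio $\lambda_R/\lambda_*$ lies between two constants, and $1/R\le C\lambda_*^{-2/3}$ because $w\le1$.
Equation (\ref{theta}) gives $\overline\Delta\le C(\eta^{1/5}+\lambda^{-1/3})$.
With Eq.~(\ref{delta}) this proves Eq.~(\ref{B}).

Finally we deduce Eq.~(\ref{main}), for which we may assume $\eta\le1$.
By Eq.~(\ref{semi}) the periodic functions $NE$ and ${\cal E}$ have second derivatives at most one.
Their first derivatives therefore have total variation at most $4\pi$ over a period.
An integration by parts gives
\begin{equation}
\int_{-\pi}^\pi(NE'-{\cal E}')^2d\alpha\le8\pi\max_\alpha\big|N(E-E_0)-{\cal E}\big| .
\label{ibp}
\end{equation}
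For $\lambda\le\eta^{-3/8}$, Eq.~(\ref{main}) follows from this and Eq.~(\ref{A}).
For $\lambda>\eta^{-3/8}$, Eq.~(\ref{B}) bounds $\overline{I^2}$ by $CI_0^2\eta^{1/8}$.
The same bound holds for $\overline{\int I_{\rm H}^2d\alpha}$.
Indeed $I_{\rm H}$ does not depend on $g$, and letting $g\to\infty$ in Eqs.~(\ref{A}), (\ref{B}) and (\ref{ibp}) gives $\overline{\int I_{\rm H}^2d\alpha}\le CI_0^2\lambda^{-1/3}$.
This completes the proof.

%%%%%%%%%%%%%%%%%%%
%   Discussions   %
%%%%%%%%%%%%%%%%%%%
These results determine the current in the whole diffusive regime when $w\ll1$ and $g\gg\ln(1/w)$.
For $N\ll w^{-2/3}$ we have $\lambda\ll1$, and the current has its clean value $-I_0\alpha/\pi$.
For $w^{-2/3}\ll N\ll w^{-2}$ it is negligible compared with $I_0$, whereas non-interacting electrons in the same potential still carry the clean current \cite{che}.
The crossover length $w^{-2/3}$ is thus established from both sides.
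Across the crossover the distribution of $I/I_0$ depends on size and disorder strength only through $\lambda$.
For example, second-order perturbation theory in Eq.~(\ref{hill}) gives, for $|\alpha|<\pi$ and small $\lambda$,
\begin{equation}
\overline{I_{\rm H}}\simeq-I_0\frac\alpha\pi\Big[1-2w^2N^3\sum_{n\ge1}\frac{|b_n|^2}{(\pi^2n^2-\alpha^2)^2}\Big].
\end{equation}
The correction grows as $w^2N^3$, compared with $w^2N$ without interaction.
This agrees with the observation of Ref.~\cite{ky} that the interaction matters more in larger rings.

The continuum ring has no commensurability, and its clean current is unaffected by the interaction \cite{mg}.
The suppression therefore needs neither a lattice nor a Mott transition, as Kato and Yoshioka suspected.
An enhancement cannot be a general property of continuum rings, although our results do not exclude it at the parameters of Refs.~\cite{mg,cbh}.
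The crossover length is also different from the classical pinning length \cite{fl}, which is $(g/w)^{2/3}$ up to logarithms and grows with the interaction.
The current is lost earlier, when the pinning energy $w\sqrt N$ exceeds the kinetic energy $1/N$ of the center of mass.

The bounds have limitations.
They show a suppression only when $g\gg\ln N$, so the limit $N\to\infty$ at fixed $g$ is not covered.
The continuum proof uses a smooth Gaussian potential.
The constants are not evaluated, and the small exponents in the error terms are not expected to be optimal.
In particular, we have not proved that the current decays exponentially in long rings.

%%%%%%%%%%%%%%
%   Summary  %
%%%%%%%%%%%%%%
In summary, we have proved, without the Hartree-Fock approximation or an effective elastic model, that a strong Coulomb interaction suppresses the persistent current both on the lattice and in the continuum.
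In the continuum the current is given by Eq.~(\ref{hill}), up to an error that vanishes with $(\ln N)/r_s$.
The interaction shortens the length at which the current disappears from $w^{-2}$ to $w^{-2/3}$.

%%%%%%%%%%%%%%%%%%
%   References   %
%%%%%%%%%%%%%%%%%%
\end{document}
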